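\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\Sc}{\mathcal S}
\newcommand{\TT}{\mathcal T}\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ran}{\R_{\mathrm{an},\exp}}
\newcommand{\gen}[1]{\langle #1\rangle}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=3em,itemsep=2pt}
\numberwithin{equation}{section}
\title{Skolem functions closed under iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
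\maketitle

\begin{abstract}
We extend Skolem's problem from exponentiation to arbitrary iteration.
Let $\Sc_\omega$ be the least class of germs containing $1$ and $x$ and
closed under sums, products, powers and the operation $F^{[g]}(h)$,
which applies $F$ to $h(x)$ exactly $g(x)$ times. Here $F,g,h$ are any
members of the class with $F,h$ nonconstant. We prove that any two
members are eventually comparable, that the order is a well-order, and
that its type is $\varphi_\omega(0)$. The theorem continues through
the transfinite. If a sufficiently fast function is adjoined at each
limit stage below $\tau$, the closure is again well ordered, with
\[
 |\Sc_\tau|=\varphi_\tau(0).
\]
The closure of the L\"ob--Wainer hierarchy therefore has type
$\varphi_{\varepsilon_0}(0)$. Under the continuum hypothesis there is a
well-ordered class, closed under all four operations, which dominates
every function. The proof rests on a rigidity theorem: two orbits which
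do not separate after finitely many steps are tied by an exact relation
forever. Comparability fails if iteration is replaced by primitive
recursion.
\end{abstract}
\tableofcontents

\section{Introduction}

Skolem's class $\Sk$, introduced in 1956 \cite{Skolem}, consists of the
functions built from $1$ and $x$ by addition, multiplication and
exponentiation. Three theorems describe its order under eventual
domination. The order is linear, by Hardy's theory of
logarithmico-exponential functions \cite{Hardy}. It is well founded, as
Ehrenfeucht deduced from Kruskal's tree theorem \cite{Ehrenfeucht}. Its
type is $\varepsilon_0$. This last statement was Skolem's conjecture,
and Weiermann has recently proved it \cite{Weiermann}, following work
of Levitz \cite{Levitz}, van den Dries and Levitz \cite{DL}, and
Berarducci and Mamino \cite{BM}.

Exponentiation arises from multiplication by iteration, and the same
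step drives the whole fast-growing hierarchy. One may therefore ask
whether these theorems depend on special features of the exponential
function or hold for iteration itself. Skolem already asked about
tetration to the base $x$. Barra and Gerhardy proved that his class
with that operation is well ordered and has type at least
$\varphi_2(0)$ \cite{BG}. In such an extension a fixed operation is
added, and its recursion equation supplies normal forms. In this paper
\emph{every} function already constructed may be iterated.

For germs $F,g,h$ of positive integers with $F\ge x$ and $h\to\infty$,
let $F^{[g]}(h)$ be the germ whose value at $k$ is obtained by applying
$F$ to $h(k)$ exactly $g(k)$ times. Since the orbit stays above $h(k)$,
this depends only on the three germs. The case $g=1$ is composition.

\begin{definition}\label{def:S}
Let $\tau$ be a limit ordinal with $\omega\le\tau\le\omega_1$. For each
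limit ordinal $\lambda$ with $\omega\le\lambda<\tau$, let $D_\lambda$
be a germ of positive integers tending to infinity. For limit
$\lambda\le\tau$, let $\Sc_\lambda$ be the least class containing $1$,
$x$ and the $D_\mu$ with $\mu<\lambda$, and closed under
\[
 f+g,\qquad fg,\qquad f^g,\qquad
 F^{[g]}(h)\quad(F,h\text{ nonconstant}).
\]
We require the sequence to be \emph{sparse}:
$D_\lambda(x+1)\ge f(D_\lambda(x))$ eventually, for every
$f\in\Sc_\lambda$.
\end{definition}

For $\tau=\omega$ there are no $D_\lambda$, and $\Sc_\omega$ is simply
the closure of $\Sk$ under iteration. Writing $|A|$ for order type and
$\varphi_\alpha$ for the Veblen functions, our main result is the
following.

\begin{theorem}\label{thm:main}
Any two members of $\Sc_\tau$ are eventually comparable. More
generally, every relation definable in $\Ran$ between finitely many
members is eventually true or eventually false. The class is well
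ordered, and
\[
 |\Sc_\tau|=\varphi_\tau(0).
\]
\end{theorem}

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item The closure of the L\"ob--Wainer functions $F_\alpha$,
$\alpha<\varepsilon_0$, together with $1$ and $x$, under the four
operations is well ordered of type $\varphi_{\varepsilon_0}(0)$.
\item Under the continuum hypothesis, there is a class containing $\Sk$
and closed under the four operations which is well ordered of type
$\omega_1$ and eventually dominates every function $\N\to\N$.
\end{enumerate}
\end{corollary}

The main difficulty is comparability. To compare $F^{[g]}(h)$ with
$G^{[g']}(h')$ one must follow two unrelated dynamical systems for a
number of steps which grows with $x$. If the orbits separate after
finitely many steps, they stay separated. But they need not separate,
as the maps $p\circ q$ and $q\circ p$ show. In that case agreement to
all finite orders could hide an oscillating error, which the later
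steps would amplify. We prove that this never happens
(Proposition~\ref{prop:rigid}). Orbits which agree to all finite orders
satisfy an exact equation, and each can be recovered from the other by
operations of lower complexity. Consequently any finite family of terms
can be rewritten in terms of a few widely separated points on the
orbits. This gives an induction on the rate of growth, whose base is
the o-minimal structure $\Ran$.

Several ingredients are classical. Levels of growth in $\Ran$ come from
Marker and Miller \cite{MM}; see also Tyne \cite{Tyne}. Comparing
iterations through Abel functions is an old method, used for
exponential growth by Szekeres \cite{Szekeres}. Scales of successive
Abel functions appear formally in the theory of hyperseries \cite{DHK},
and ordered fields of sequences were studied by Boshernitzan
\cite{Bosh}. The well-ordering argument is Ehrenfeucht's. The upper
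bound follows Levitz's method of counting one growth class at a time.
The lower bound reflects the known correspondence between the Veblen
and fast-growing hierarchies \cite{CW}.

Theorem~\ref{thm:main} determines the type of the whole class. For the
intermediate levels we obtain bounds one Veblen function apart
(Theorem~\ref{thm:levels}), so we neither use nor recover the sharp
result of \cite{Weiermann} for $\Sk$. We also do not treat orbits with
a constant starting point, or iterated maps which contain $x$ as a
parameter. Section~\ref{sec:limits} shows that some restriction on the
recursion scheme is necessary.

\section{Conventions and proof structure}

A \emph{germ} is a sequence of real numbers modulo eventual equality.
Equations and inequalities between germs are meant eventually, and
$o,O,\sim,\asymp$ have their usual meanings. A germ is \emph{large} if
it tends to $+\infty$. We allow arbitrary sequences, so we may restrict
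germs to a subsequence, or \emph{interleave} two germs by placing them
at the even and odd positions. Brackets, as in $f^{[k]}$, always denote
compositional iterates.

\emph{Definable} means definable with real parameters in $\Ran$, the
real field with exponentiation and all restricted analytic functions.
For a set $X$ of germs, $\gen X$ is the set of germs obtained by
applying definable functions to finitely many members of $X$. We call
$X$ \emph{tame} if each definable relation between finitely many
members is eventually true or eventually false. Then $\gen X$ is an
elementary extension of $\Ran$, as one sees by embedding it in an
ultrapower. A bounded integer germ in a tame set is constant.

We write $\oplus,\odot$ for natural sum and product. The function
$\varphi_\alpha$ enumerates the common fixed points of its
predecessors, with $\varphi_0(\xi)=\omega^\xi$. For limit $\tau$ one
has $\varphi_\tau(0)=\sup_{\alpha<\tau}\varphi_\alpha(0)$.

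Fix $\tau$ and a sparse sequence, and put $\Sc=\Sc_\tau$. An
\emph{order} is an ordinal $\alpha$ with $1\le\alpha<\tau$. Readers
interested only in $\Sc_\omega$ may skip every limit case.

\begin{lemma}\label{lem:basic}
Each member of $\Sc$ is eventually weakly increasing, and either
belongs to $\N[x]$ or is at least $2^x$. Every member of $\Sc_\lambda$
is at most $D_\lambda$.
\end{lemma}
\begin{proof}
Argue by induction on $\lambda$ and on terms. Sparseness gives
$D_\lambda(x+1)\ge2^{D_\lambda(x)}$, so $D_\lambda$ is increasing and
at least $2^x$. It also gives
$D_\lambda(x+1)\ge f(D_\lambda(x))\ge f(x+1)$ for $f\in\Sc_\lambda$.
Sums, products and powers are immediate. An iterate with $F\ne x$ is at
least $F$, $g$ and $h$. If these three are polynomials, then so is the
iterate, unless $g$ is nonconstant and $F\ge2x$. In that case it is at
least $2^g$.
\end{proof}

Sections~\ref{sec:scale}--\ref{sec:classes} set up a scale of growth
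rates and auxiliary classes $Z_\alpha$ which contain the nonconstant
members of $\Sc$. Section~\ref{sec:structure} states a structure
theorem for these classes. It is proved by induction on $\alpha$ in
Sections~\ref{sec:inversion}--\ref{sec:induction}. The order type is
computed afterwards.

\section{Order, ordinal and field inputs}

We use the following results.
\begin{enumerate}[label=\textup{(O\arabic*)},leftmargin=4em]
\item Consider terms over finitely many operation symbols and a
well-ordered set of constants. In every infinite sequence of terms,
some term embeds homeomorphically in a later one, where a constant may
be sent to a larger constant \cite{Kruskal}.
\item A linear order which is a weakly increasing image of a subset of
a finite product of well-orders has type at most the natural product of
their types. Finite unions of well-ordered subsets of a linear order
obey the natural-sum bound \cite{Carruth,dJP}.
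\item Let $A$ be a well-ordered set of positive elements of an ordered
abelian group, with $|A|\le\rho$ and $\rho\ge2$. If its Archimedean
classes have type at most a limit ordinal $\sigma$, then its finite
sums have type at most $\rho^{\omega\sigma}$. Finite natural powers of
$\rho$ are at most $\rho^\omega$ \cite[\S3 and Theorem~4.5]{BM}.
\end{enumerate}
Call a subfield of an elementary extension of $\Ran$ \emph{analytically
closed} if it contains $\R$, is real closed, and is closed under the
restricted analytic functions. Such a field contains $\exp f$ and
$\log g$ whenever it contains $f=O(1)$ and a positive $g\asymp1$.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=4em]
\item The structure $\Ran$ is o-minimal. The definable closure of a set
is the least analytically closed field which contains it and is closed
under $\exp$ and $\log$ \cite[\S\S4--5]{DMM}.
\item Let $K$ be analytically closed, and let $y>0$ satisfy
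$y\not\asymp f$ for all $f\in K$. Then every positive element of the
analytically closed field generated by $K$ and $y$ is $\asymp fy^r$ for
some $f\in K$ and $r\in\mathbb Q$ \cite[\S3]{DMM}.
\item If $P\in\N[x]$ has degree $d\ge2$, there is a real germ $\phi$,
meromorphic at infinity, with $\phi(u)\sim cu$, $c>0$, and
$\phi(P(u))=\phi(u)^d$ (B\"ottcher; see \cite[Theorem~9.1]{Milnor}).
\end{enumerate}
By (F3), $P^{[g]}(h)=\phi^{-1}\bigl(\phi(h)^{d^g}\bigr)$ is a definable
function of $g$ and $h$ for large $h$. In degree one this follows from
the formula for a geometric sum.

\section{The scale of inverse functions}\label{sec:scale}

Define members of $\Sc$ by $W_1=2^x$,
$W_{\alpha+1}=W_\alpha^{[x]}(x)$ and $W_\lambda=D_\lambda$.

\begin{lemma}\label{lem:scale}
There are continuous, piecewise $C^1$ real functions $A_\alpha$,
defined near $+\infty$ and strictly increasing to $+\infty$, with
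inverses $E_\alpha$, such that $A_1=\log$ and, for large arguments,
\begin{enumerate}
\item $A_{\alpha+1}(A_\alpha u)=A_{\alpha+1}(u)-1$, and
$A_\lambda(D_\lambda(k))=k$ for limit $\lambda$;
\item $A_\alpha'=o(A_\beta')$ for $\beta<\alpha$;
\item $A_\alpha'(u)\ge1/E_\alpha(u)^2$ and
$A_{\alpha+1}'(u)\ge1/E_\alpha^{[2]}(u)$;
\item $A_\beta D_\lambda(x+1)-A_\beta D_\lambda(x)\to+\infty$ for
$\beta<\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
We also maintain $A_\alpha(W_\alpha)\ge x/2$, which holds for
$\alpha=1$.

Given $L=A_\alpha$ and $E=E_\alpha$, choose $a$ so large that
$L(u)\le\sqrt u$ and $1/E(u)^2\le L'(u)\le1/u$ for $u\ge a$. Let
$B=A_{\alpha+1}$ be affine from $0$ to $1$ on $[L(a),a]$, and extend it
by (i). Then $B'(u)$ is a positive constant times the product of the
$L'(u_k)$, over those $u_k=L^{[k]}u$ which are at least $a$. Hence
$B'=O(L')$, and $B'(u)=B'(Lu)L'(u)=o(L'(u))$. Since each $u_k$ is at
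most the square root of its predecessor, the product of the $E(u_k)$ is
at most $E(u)^2$. So $B'(u)\ge cE(u)^{-4}\ge1/E^{[2]}(u)$ for a
constant $c>0$. As $E^{[2]}\le E_{\alpha+1}$, this proves (iii).
Finally $B(W_\alpha(u))\ge B(u/2)+1\ge B(u)+1/2$, whence
$B(W_{\alpha+1})\ge x/2$.

Let $\lambda$ be a limit and $D=D_\lambda$. Sparseness gives
$A_\beta D(x+1)\ge A_\beta W_\beta(D(x))\ge D(x)/2$, and hence (iv).
Choose orders $\beta_k$ increasing to $\lambda$, and put
$c_{h,k}=A_{\beta_k}D(h+1)-A_{\beta_k}D(h)$. For fixed $k$ and all
large integers $h$, properties (ii)--(iv) give
\[
 k\le c_{h,k}\le D(h+1),\qquad
 \frac1{D(h+2)}\le A_{\beta_k}'\le A_{\beta_i}'
 \quad\text{on }[D(h),D(h+1)]\quad(i\le k).
\]
Let $k=k(h)$ tend to infinity so slowly that these inequalities hold.
On $[D(h),D(h+1)]$ put
$A_\lambda(u)=h+\bigl(A_{\beta_k}u-A_{\beta_k}D(h)\bigr)/c_{h,k}$.
This gives (i) and (ii). It gives (iii) because $u\ge h+2$ on this
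interval.
\end{proof}

For large germs write
\[
 \begin{aligned}
 f\ll_\alpha g&\iff A_\alpha g-A_\alpha f\to+\infty,\\
 f\lesssim_\alpha g&\iff A_\alpha f-A_\alpha g\text{ is bounded above},
 \end{aligned}
\]
and write $f\approx_\alpha g$ if $f\lesssim_\alpha g\lesssim_\alpha f$.
Thus $f\lesssim_{\alpha+1}g$ means that $f\le E_\alpha^{[k]}g$ for some
$k$. For $\beta<\alpha$, Lemma~\ref{lem:scale}(ii) shows that
\begin{equation}\label{eq:coarser}
 f\approx_\beta g\ \Longrightarrow\ A_\alpha f-A_\alpha g\to0,
 \qquad f\ll_\alpha g\ \Longrightarrow\ f\ll_\beta g .
\end{equation}

\begin{definition}
Large germs $f,g$ have the \emph{same $\alpha$-level} if
$A_\alpha^{[k]}f-A_\alpha^{[k]}g\to0$ for some $k\ge0$. The level of
$f$ is \emph{lower} than that of $g$ if
$A_\alpha^{[k]}g-A_\alpha^{[k]}f\to+\infty$ for every $k\ge0$. A finite
tuple $\bar y$ of large germs is \emph{$\alpha$-independent} if, for
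$i\ne i'$ and $j\in\Z$, one of $y_i$ and $E_\alpha^{[j]}y_{i'}$ has
lower level than the other.
\end{definition}

The relation ``lower'' depends only on the two levels, and it implies
$f=o(g)$. Germs with $f\asymp g$ have the same level. A tuple whose
entries are pairwise comparable under $\ll_{\alpha+1}$ is
$\alpha$-independent. An $\alpha$-independent tuple is therefore
$\beta$-independent for all $\beta<\alpha$. A single large germ is
independent at every order.

Whenever an order $\alpha$ is fixed, we abbreviate
\[
 L=A_\alpha,\qquad E=E_\alpha,\qquad B=A_{\alpha+1}.
\]

\begin{lemma}\label{lem:levels}
Let $f,g$ be large germs.
\begin{enumerate}
\item If $|f-g|\ge c>0$ for a constant $c$, then
$|Bf-Bg|\ge1/E^{[3]}f$.
\item The germs $f,g$ have the same $\alpha$-level if and only if
$|Bf-Bg|\le1/L^{[k]}f$ for some $k$.
\item Let $j\in\Z$. Suppose $Bf-Bg-j$ tends to $0$, has constant sign,
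and has absolute value at least $1/H$ for some large
$H\ll_{\alpha+1}f$. Then $(f,g)$ is $\alpha$-independent.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:scale}(iii). Note that
$Bf-Bg=B(L^{[k]}f)-B(L^{[k]}g)$ and $B'(u)\le1/u$. This gives the
forward direction of (ii). For the converse apply (i), along a
subsequence, to $L^{[k+4]}f$ and $L^{[k+4]}g$.

In (iii), for $a,b\in\Z$ the germ
$B(L^{[a]}f)-B(L^{[b]}g)=Bf-Bg-a+b$ has constant sign and absolute
value at least $1/H$. If $L^{[a]}f-L^{[b]}g$ were bounded along a
subsequence, this germ would there be $O(1/L^{[a]}f)=o(1/H)$.
\end{proof}

\section{Independent tuples at order one}

The next statement is in the spirit of \cite{MM,Tyne}. We include the
short proof.

\begin{proposition}\label{prop:one}
A $1$-independent tuple $\bar y$ is tame. Every large
$f\in\gen{\bar y}$ has the $1$-level of $\exp^{[j]}y_i$ for some $i$
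and some $j\in\Z$.
\end{proposition}
\begin{proof}
First suppose that $\bar y$ is tame. Let $K$ be the analytically closed
field generated by all $\log^{[j]}y_i$, $j\ge0$. The logarithms of
these generators lie in distinct Archimedean classes. By (F2), each
positive element of $K$ is $\asymp$ a product of rational powers of
generators. So $K$ is closed under $\log$, and its large elements have
the asserted levels.

These two properties survive the adjunction of $\exp u$ for $u\in K$.
If $\exp u\asymp f\in K$ with $f>0$, then
$\exp u=f\exp(u-\log f)\in K$. Otherwise (F2) shows that the logarithm
of each positive element of the new field is the sum of an element of
$K$ and a bounded element of the new field. Repeating this step
exhausts $\gen{\bar y}$, by (F1).

Tameness now follows by induction on the length of $\bar y$. By
independence and the assertion about levels, the last entry is
eventually larger or eventually smaller than each germ definable from
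the other entries. Cell decomposition then decides every definable
relation.
\end{proof}

In particular, every definable function tending to $+\infty$ has the
$1$-level of some $\exp^{[j]}$.

\begin{lemma}[No new limits]\label{lem:closed}
Let $\bar y$ be $1$-independent and let $u,v\in\gen{\bar y}$, with $v$
large and $y_i\lesssim_2v$ for all $i$. Suppose that for every $s$
there is $\psi_s\in\gen v$ with $|u-\psi_s|\le1/\exp^{[s]}v$. Then
$u\in\gen v$.
\end{lemma}
\begin{proof}
Otherwise extend $(v,u)$ to a basis $(v,u,\bar b)$ of $\gen{\bar y}$
for definable closure. Write $\bar y=\Phi(v,u,\bar b)$ and
$(v,u)=\Psi(\bar y)$ with $\Phi,\Psi$ definable. By o-minimality,
$\Phi$ is continuous near this independent point, and $\Psi\circ\Phi$
is there the projection to the first two coordinates. So for some
positive $\epsilon\in\gen{\bar y}$, the tuple
$\bar y'=\Phi(v,u+\epsilon,\bar b)$ differs from $\bar y$ by less than
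$1$ in each entry, and $\Psi(\bar y')=(v,u+\epsilon)$.

Interleaving $\bar y$ and $\bar y'$ gives a $1$-independent tuple,
which is tame. Hence $\bar y$ and $\bar y'$ satisfy the same definable
relations, and $|u+\epsilon-\psi_s|\le1/\exp^{[s]}v$ for every $s$.
Thus $1/\epsilon\ge\frac12\exp^{[s]}v$ for every $s$, contrary to
Proposition~\ref{prop:one}.
\end{proof}

\section{The auxiliary classes and orbit coordinates}\label{sec:classes}

\begin{definition}
For a set $X$ of large integer germs we define sets $Z_\alpha(X)$ of
large integer germs, and maps of order $\alpha$, by recursion.
\begin{enumerate}
\item $Z_1(X)$ consists of the large integer germs $f$ which are
definable from finitely many members $f_i\lesssim_2f$ of $X$.
\item If $q\in Z_\alpha(x)$ has the $\alpha$-level of
$E_\alpha^{[m]}x$, we call $m$ its \emph{step}. A \emph{map of order
$\alpha$} is a member of $Z_\alpha(x)$ of step at least $1$.
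\item $Z_{\alpha+1}(X)$ is the least set $Z\supseteq X$ with
$Z_\alpha(Z)\subseteq Z$ which contains $F^{[g]}(h)$ for all maps $F$
of order $\alpha$ and all $g,h\in Z$.
\item For limit $\lambda$, $Z_\lambda(X)$ is the least set
$Z\supseteq X$ with $Z_\beta(Z)\subseteq Z$ for all $\beta<\lambda$
which contains $D_\lambda(h)$ for all $h\in Z$.
\end{enumerate}
\end{definition}

Each $Z_\alpha$ is a closure operator of finite character. It allows
sums, products and powers, and also differences $f-g$ with $g=o(f)$.
All the intermediate values and counts in a construction of $f$ are
$\lesssim_2f$. A construction remains valid along a subsequence and
after substitution. In particular, if $q\in Z_\alpha(x)$ and
$h\in Z_\alpha(X)$, then $q(h)\in Z_\alpha(X)$.

\begin{lemma}[Abel coordinate]\label{lem:abel}
Let $F$ be a map of order $\alpha$ and step $m$. There are a real
function $B_F$ on the large integers and an integer $k$ such that
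\[
 B_F(F(u))=B_F(u)+m,\qquad |B_F(u)-B(u)|\le1/L^{[k]}u .
\]
For $\alpha=1$ the same holds for large real $u$, with $F$ extended to
a definable function. In particular,
\begin{equation}\label{eq:height}
 B\bigl(F^{[g]}(h)\bigr)=Bh+mg+o(1)
\end{equation}
for every large integer germ $h$ and every integer germ $g\ge0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:levels}(ii) there is $k$ with
$|B(F(u))-B(u)-m|\le1/L^{[k]}u$ for large $u$. Then
$B(F(u))\ge B(u)+1/2$. Since $B'(w)\le1/w$, this gives
$L^{[k]}F(u)\ge\exp(1/2)\,L^{[k]}u$. The errors along an orbit are thus
bounded by a geometric series. Put
$B_F(u)=\lim_i\bigl(B(F^{[i]}u)-mi\bigr)$ and increase $k$ by one.
\end{proof}

For $s\in\Z$ put $c_F^s(u)=B^{-1}(B_F(u)+s)$. Then
\[
 c_F^{s+1}=E\circ c_F^s,\qquad c_F^s\circ F=c_F^{s+m},
\]
and $c_F^0(u)$ has the same $\alpha$-level as $u$.

\begin{definition}
A \emph{tower of order $\alpha$ over $Z$} is a triple $(F,h,g)$, where
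$F$ is a map of order $\alpha$ and the start $h$ and the count $g$
belong to $Z$. Its \emph{members} are the germs $t_k=F^{[g+k]}(h)$,
$k\in\Z$. Two towers are \emph{separated} if $(t_0,t_0')$ is
$\alpha$-independent. Separation from a single germ is defined in the
same way. Two towers are \emph{equivalent} if each member of either one
lies in $Z_\alpha(t)$ for all sufficiently low members $t$ of the
other.
\end{definition}

Separation does not depend on the members used to test it, because
$t_k$ has the level of $E^{[mk]}t_0$. Since $t_{k+1}=F(t_k)$, each
tower is equivalent to itself. By \eqref{eq:height}, all members are
$\gg_{\alpha+1}h$.

\section{The structure theorem}\label{sec:structure}

\begin{theorem}\label{thm:structure}
Let $\bar y$ be an $\alpha$-independent tuple of integer germs, and let
$Z=Z_\alpha(\bar y)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The set $Z$ is tame.
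\item Every large $f\in\gen Z$ has the $\alpha$-level of some
$E_\alpha^{[j]}y_i$, with $j\ge0$ if $\alpha\ge2$.
\item Let $f\in\gen Z$ be large. If $\alpha\ge2$ is a successor, then
\[
 A_\alpha f=A_\alpha y_i+z+o(1)
\]
for some $i$ and some $z\in Z\cup\Z$. If $\alpha$ is a limit, then
$A_\alpha f=A_\alpha y_i+o(1)$ for some $i$, or $A_\alpha f=z+o(1)$ for
some $z\in Z$.
\item Suppose $\alpha=\beta+1\ge2$. Every tower of order $\beta$ over
$Z$ is separated from each $y_i$, and any two such towers are separated
or equivalent. For each finite subset of $Z$ there are finitely many
pairwise separated towers such that the subset lies in
$Z_\beta(\bar y,t^1,\dots,t^r)$ for all sufficiently low members
$t^1,\dots,t^r$ of these towers.
\item Suppose $\alpha$ is a limit. For distinct $h_1,\dots,h_r\in Z$,
the tuple $\bar w=(\bar y,D_\alpha(h_1),\dots,D_\alpha(h_r))$ is
$\beta$-independent for all $\beta<\alpha$. Each finite subset of $Z$
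lies in $Z_\beta(\bar w)$ for some such tuple and all sufficiently
large $\beta<\alpha$.
\end{enumerate}
\end{theorem}

For $\alpha=1$ this is Proposition~\ref{prop:one}. In the rest of this
section and in Sections~\ref{sec:inversion} and~\ref{sec:rigid}, we fix
$\alpha$ and assume the theorem at all orders up to and including
$\alpha$.

\begin{lemma}\label{lem:anchor}
Let $\alpha\ge2$, and let $Z$ be a tame set satisfying \textup{(b)}.
For $f\in\gen Z$ and $i\ne i'$,
\[
 |f|/A_\alpha y_i\to0\text{ or }\infty,\qquad
 A_\alpha y_i-A_\alpha y_{i'}+f\to\pm\infty .
\]
\end{lemma}
\begin{proof}
The germ $A_\alpha y_i=E_\alpha^{[-1]}y_i$ has a level which is lower
or higher than each of the levels allowed by (b). The difference
$A_\alpha y_i-A_\alpha y_{i'}$ is asymptotic to one of its two terms.
\end{proof}

For successor $\alpha$, the entry $y_i$ and the integer germ $z$ in (c)
are therefore unique. We call $y_i$ the \emph{anchor} of $f$ and write
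$z=\partial f$. Since $z$ is bounded below, the anchor is
$\lesssim_\alpha f$.

\begin{lemma}\label{lem:partial}
Let $\alpha\ge2$, and let $q\in Z_\alpha(x)$ have step $r$. If $r=0$,
then $q\in Z_\beta(x)$ for some $\beta<\alpha$. If $r\ge1$, there is
$\partial q\in Z_\alpha(x)$ of step $r-1$ with
\[
 A_\alpha q=\epsilon A_\alpha x+\partial q+o(1),
\]
where $\epsilon=1$ if $\alpha$ is a successor and $\epsilon=0$ if it is
a limit.
\end{lemma}
\begin{proof}
The operation introduced at order $\alpha$ produces only germs of step
at least $1$. This follows from (b), together with \eqref{eq:height} or
the identity $D_\alpha(h)=E_\alpha(h)$. All intermediate values in a
construction of $q$ are $\lesssim_2q$, so this operation is not used
when $r=0$. If $r\ge1$, then $A_\alpha q$ has the level of
$E_\alpha^{[r-1]}x$, so $A_\alpha x=o(A_\alpha q)$. Now apply (c).
\end{proof}

The coordinates $c_F^s$ are defined by a limit. The next lemma shows
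that they can nevertheless be read inside the tame classes. Put
$\theta(w)=w-L(w)$.

\begin{lemma}[Approximation]\label{lem:approx}
Let $F$ be a map of order $\alpha$ and let $s\ge1$. There is a function
$q_F^s$ with
\[
 q_F^s(u)=\theta\bigl(c_F^s(u)\bigr)+o(1)\qquad(u\to\infty).
\]
It is definable if $\alpha=1$, and belongs to $Z_\alpha(x)$ if
$\alpha\ge2$.
\end{lemma}
\begin{proof}
Let $m$ be the step of $F$. For all sufficiently large $i$ we have
$L^{[i]}w-L^{[i]}c_F^0(w)\to0$. Choose $k$ so that $i=mk-s$ is such an
index, with $i\ge1$, and put $H=F^{[k]}$. Then
$L^{[i]}H(u)=c_F^s(u)+o(1)$. For $\alpha=1$ take
$q_F^s=\theta\circ\log^{[i]}\circ H$.

For $\alpha\ge2$, the map $H$ has step $mk\ge i+1$.
Lemma~\ref{lem:partial} gives, by induction on $l$,
\[
 L^{[l]}H=\epsilon Lx+\partial^lH+o(1)\qquad(1\le l\le mk),
\]
because $Lx=o(\partial^lH)$. Take
$q_F^s=\partial^iH-\partial^{i+1}H$.
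\end{proof}

\section{Inverting a map}\label{sec:inversion}

We next solve an equation $q(u)=f$ for $u$. The unknown is required to
lie in a tame class only along some subsequence. This is what will let
us carry information from the beginning of an orbit to all later times.

\begin{lemma}[Simultaneous descent]\label{lem:descent}
Let $u,v$ be large integer germs and let $f\in Z_\alpha(v)$. Suppose
that, along a subsequence $N$, both $u$ and $v$ lie in
$Z_\alpha(\bar y)$ for some $\alpha$-independent $\bar y$. For each
order $\gamma\le\alpha$ there are
\begin{enumerate}
\item a $\gamma$-independent tuple $\bar a=(v,w_1,\dots,w_p)$ in
$Z_\alpha(v)$, with $w_i\gg_\gamma v$ and $f\in Z_\gamma(\bar a)$;
\item along $N$, a $\gamma$-independent tuple $\bar b$ which includes
$w_1,\dots,w_p$, with $u,v\in Z_\gamma(\bar b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
At order $\alpha$ take $\bar a=(v)$ and $\bar b=\bar y$. Given such
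tuples at an order $\delta>\gamma$, we produce them at a smaller order
$\beta\ge\gamma$. This process terminates. Observe that, along $N$, the
set $Z_\delta(\bar a)$ is contained in $Z_\delta(\bar b)$.

If $\delta=\beta+1$, apply (d) to $f$ over $\bar a$, and to $u,v$ over
$\bar b$. Delete from the second list of towers those which are
equivalent, along $N$, to a tower of the first list. The remaining
towers are separated from those of the first list. Append sufficiently
low members of the towers of the first list to both tuples, and
sufficiently low members of the remaining towers to $\bar b$. By
\eqref{eq:height} and (c), the new entries of $\bar a$ are
$\gg_\delta v$.

If $\delta$ is a limit, apply (e) in the same way, with $\beta$ large
enough for both tuples. A new entry $D_\delta(h)$ of $\bar a$ is
$\gg_\delta v$, since $h-A_\delta v\to+\infty$ by (b).
\end{proof}

\begin{proposition}[Inversion]\label{prop:inversion}
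Let $u\ge v$ be large integer germs, and suppose that
$q(u)\in Z_\alpha(v)$ for some $q\in Z_\alpha(x)$. Suppose also that,
along a subsequence $N$, both $u$ and $v$ lie in $Z_\alpha(\bar y)$ for
some $\alpha$-independent $\bar y$. Then $u\in Z_\alpha(v)$.
\end{proposition}
\begin{proof}
Induct on the least $\gamma$ with $q\in Z_\gamma(x)$. If $\gamma=1$,
then $q$ has a definable inverse and $q(u)\approx_2u$, so
$u\in Z_1(q(u))$.

Let $\gamma\ge2$. By Lemma~\ref{lem:partial}, $q$ has step $r\ge1$ at
order $\gamma$. Put $q_i=\partial^iq$ for $i\le r$. Then $q_r$ belongs
to a class of order less than $\gamma$, so it suffices to show that
$q_r(u)\in Z_\alpha(v)$. Apply Lemma~\ref{lem:descent} to $f=q(u)$, and
write $A=A_\gamma$. We first note that
\begin{equation}\label{eq:not-anchor}
 q_i(u)\not\sim Aa\qquad\text{for every entry $a$ of $\bar a$}.
\end{equation}
For $a=v$ this holds because $Av\le Au=o(q_i(u))$. For the other
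entries it follows from Lemma~\ref{lem:anchor}, applied along $N$ to
$\bar b$.

Suppose $\gamma$ is a limit. If $i<r$ and
$q_i(u)\in Z_\gamma(\bar a)$, then $A(q_i(u))=q_{i+1}(u)+o(1)$. By (c)
and \eqref{eq:not-anchor}, this is $z+o(1)$ with
$z\in Z_\gamma(\bar a)$. Both germs are integers, so $q_{i+1}(u)=z$.
After $r$ steps we are done.

Suppose $\gamma$ is a successor. By (c) we have $Aq_r=Ax+q_{r+1}+o(1)$
for a constant $q_{r+1}\in\Z$. We construct
$f_0,\dots,f_r\in Z_\gamma(\bar a)$ with $f_i\sim q_i(u)$, beginning
with $f_0=f$. Given $f_i$, let $a_i$ be its anchor in $\bar a$.
Applying $A$ gives
\begin{equation}\label{eq:chain}
 Au+q_{i+1}(u)=Aa_i+\partial f_i+o(1).
\end{equation}
If $i<r$, the left side is asymptotic to $q_{i+1}(u)$. By
Lemma~\ref{lem:anchor}, the right side is asymptotic to $Aa_i$ or to
$\partial f_i$. The first possibility is excluded by
\eqref{eq:not-anchor}, so we may take $f_{i+1}=\partial f_i$.

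Subtracting the instances $i=r-1$ and $i=r$ of \eqref{eq:chain} gives
\[
 q_r(u)=f_r-\partial f_r+q_{r+1}+(Aa_{r-1}-Aa_r)+o(1).
\]
Along $N$, distinct entries of $\bar a$ have distinct anchors in
$\bar b$. Indeed, each $w_i$ is its own anchor, whereas the anchor of
$v$ is $\lesssim_\gamma v\ll_\gamma w_i$. Lemma~\ref{lem:anchor},
applied along $N$, therefore forces $a_{r-1}=a_r$. Hence
$q_r(u)=f_r-\partial f_r+q_{r+1}$ on the whole sequence. Since
$\partial f_r=o(f_r)$, this germ belongs to $Z_\alpha(v)$.
\end{proof}

\section{Rigidity of close orbits}\label{sec:rigid}

Let $F,G$ be maps of order $\alpha$ with steps $m,n$, and let $j\in\Z$.
For large $u,v$ put
\[
 \Delta_s=c_F^s(u)-c_G^{s+j}(v),\qquad
 Q_s=q_F^s(u)-q_G^{s+j}(v),
\]
where $Q_s$ is defined when $s\ge1$ and $s+j\ge1$. Each $\Delta_s$ has
the sign of $B_F(u)-B_G(v)-j$. Since $E'\ge2$ and $\theta'\to1$,
\begin{equation}\label{eq:delta}
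 |\Delta_{s+1}|\ge2|\Delta_s|\quad(s\ge0),\qquad
 Q_s=(1+o(1))\Delta_s+o(1).
\end{equation}
The map $T(u,v)=(F^{[n]}u,G^{[m]}v)$ replaces $\Delta_s$ by
$\Delta_{s+mn}$.

\begin{definition}
A pair $(u,v)$ of large germs is \emph{close} for $(F,G,j)$ if
$\Delta_s\to0$ for every $s$. It is \emph{exact} if $B_F(u)=B_G(v)+j$.
The triple $(F,G,j)$ is \emph{realized} if it has a close pair lying in
$Z_\alpha(\bar y)$ for some $\alpha$-independent $\bar y$.
\end{definition}

Replacing $u$ by $F(u)$, or $v$ by $G(v)$, shows that being realized
depends only on $j$ modulo $\gcd(m,n)$. Also, $(F,G,j)$ is realized if
and only if $(G,F,-j)$ is.

\begin{proposition}[Rigidity]\label{prop:rigid}
\begin{enumerate}
\item A close pair which lies in $Z_\alpha(\bar y)$, for some
$\alpha$-independent $\bar y$, is exact.
\item If $(F,G,j)$ is realized and $j\ge1$, then every exact pair
$(u,v)$ of large integer germs satisfies $u\in Z_\alpha(v)$.
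\end{enumerate}
\end{proposition}
\begin{proof}
Let $(u^*,v^*)$ be a close pair in $Z_\alpha(\bar y)$. In proving (i)
we may replace $u^*$ by an iterate, so assume $j\ge1$.

\emph{The case $\alpha\ge2$.}
Call a pair of integers \emph{matched} if $q_F^1(u)=q_G^{1+j}(v)$.
Close pairs of integer germs are matched, since $Q_1$ is an integer
tending to $0$. Conversely, a matched pair of large germs has
$\Delta_1\to0$, and in particular $u\ge v$.

Let $(u,v)$ be any matched pair of large integer germs. Interleave it
with $(u^*,v^*)$ to obtain $(\tilde u,\tilde v)$.
Proposition~\ref{prop:inversion} gives
$\tilde u\in Z_\alpha(\tilde v)$. Restricting to the positions of
$(u,v)$ proves (ii).

Moreover, $Z_\alpha(\tilde v)$ is tame, so $T(\tilde u,\tilde v)$ is
eventually matched or eventually unmatched. The pair $T(u^*,v^*)$ is
close, hence matched. Thus $T(u,v)$ is matched. Since the sequence
$(u,v)$ was arbitrary, $T$ sends every matched pair of sufficiently
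large integers to a matched pair. At each sufficiently large index, all
the pairs $T^{[k]}(u^*,v^*)$ are therefore matched, and
$|\Delta_{1+kmn}|\le1$ for every $k$. By \eqref{eq:delta},
$\Delta_1=0$. This proves (i).

\emph{The case $\alpha=1$.}
The definable function $q_F^s$ has the level of $\exp^{[s]}$. Hence
$q_F^s(w)/w$ is eventually increasing, and the derivative of $q_F^s$ is
at least $q_F^s(w)/w\ge\exp^{[s-1]}w$. Put
$\psi_s=(q_F^s)^{-1}\circ q_G^{s+j}$. It follows that every close pair
of real germs satisfies, for each $k$ and all sufficiently large $s$,
\begin{equation}\label{eq:psi}
 |u-\psi_s(v)|\le1/\exp^{[k]}v .
\end{equation}
We have $u^*\approx_2v^*$. By the definition of $Z_1$, both germs are
definable from those $y_i$ which are $\lesssim_2v^*$.
Lemma~\ref{lem:closed} therefore gives $u^*=\chi(v^*)$ for a definable
function $\chi$.

By o-minimality, $q_F^s(\chi(w))-q_G^{s+j}(w)\to0$ as the real variable
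$w$ tends to infinity. Thus $(\chi(w),w)$ is close. The same is then
true for $\chi_1=F^{[-n]}\circ\chi\circ G^{[m]}$ in place of $\chi$. By
\eqref{eq:psi}, the definable function $|\chi-\chi_1|$ is smaller than
every $1/\exp^{[k]}$, so it vanishes. Hence $T$ preserves the graph of
$\chi$ near infinity. As in the first case, \eqref{eq:delta} gives
\[
 B_F(\chi(w))=B_G(w)+j\qquad\text{for all large real }w .
\]
This proves (i).

For (ii) it remains to see that $B_F$ is injective on large reals. An
exact pair then has $u=\chi(v)\approx_2v$. If $u<u'$ and
$B_F(u)=B_F(u')$, then $q_F^1(F^{[k]}u')-q_F^1(F^{[k]}u)\to0$ as
$k\to\infty$. This is impossible, because $F$ and $q_F^1$ have
derivative at least $1$.
\end{proof}

\section{The induction on the order}\label{sec:induction}

\subsection{Successor orders}

Assume Theorem~\ref{thm:structure} up to order $\alpha$, and let
$\bar y$ be an $(\alpha+1)$-independent tuple of integer germs. In this
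subsection $\ll$, $\lesssim$ and $\approx$ carry the index $\alpha+1$.

For a finite list $\TT$ of towers of order $\alpha$, let $Z^\TT$ be the
$Z_\alpha$-closure of $\bar y$ and all members of these towers. Call
the list \emph{admissible} if each tower is a tower over the set
generated in this way by its predecessors. The sets $Z^\TT$, for
admissible $\TT$, form a directed family with union
$Z_{\alpha+1}(\bar y)$. We prove the following by induction on the
length of the list.
\begin{equation}\label{eq:good}
 \parbox{0.8\textwidth}{Each tower of $\TT$ is separated from every
 $y_i$, and any two towers of $\TT$ are separated or equivalent.}
\end{equation}
Together with the next lemma, this proves Theorem~\ref{thm:structure}
at order $\alpha+1$. From now on suppose that \eqref{eq:good} holds for
an admissible list $\TT$.

\begin{lemma}\label{lem:list}
Every finite subset of $Z^\TT$ lies in $Z_\alpha(\bar w)$, where the
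$\alpha$-independent tuple $\bar w$ consists of $\bar y$ and one
sufficiently low member of one tower from each equivalence class. The
set $Z^\TT$ satisfies \textup{(a)--(c)} at order $\alpha+1$.
\end{lemma}
\begin{proof}
The first assertion is immediate from \eqref{eq:good}, and it gives
(a). By (b) at order $\alpha$, each large $f\in\gen{Z^\TT}$ has the
$\alpha$-level of $E^{[a]}w$, where $a\in\Z$ and $w$ is some $y_i$ or
the member $t_0$ of a tower $(F,h,g)$ in $\TT$. Thus $Bf=Bw+a+o(1)$.
If $w=y_i$, then (b) and (c) are clear.

Otherwise $Bf=Bh+mg+a+o(1)$ by \eqref{eq:height}, and we argue by
induction along the list. Property (c) for $h$ gives (c) for $f$. By
(b) for $h$ and $g$, both $Bh$ and $g$ have $(\alpha+1)$-levels of the
form $E_{\alpha+1}^{[j]}y_i$ with $j\ge-1$. Any two such levels are
equal or ordered, and $Bf$ has the larger one. This gives (b).
\end{proof}

An \emph{orbit} is a pair $(F,h)$ with $F$ a map of order $\alpha$ and
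$h\in Z^\TT$. Let $(F,h)$ and $(G,h')$ be orbits, with steps $m$ and
$n$, whose starts have the same anchor. Then
\[
 B_F(h)-B_G(h')=z+\eta,\qquad z=\partial h-\partial h',\qquad\eta\to0 .
\]
Call the orbits \emph{apart} if $\eta$ has constant sign and
$|\eta|\ge1/E^{[s]}(\max(h,h'))$ for some $s$. Call them \emph{linked}
if $\eta=0$ and $(F,G,j)$ is realized for every $j$ such that
$z\equiv j$ modulo $\gcd(m,n)$ at infinitely many indices. Being linked
is unaffected when a start is replaced by one of its iterates.

\begin{lemma}\label{lem:transitive}
Being linked is transitive.
\end{lemma}
\begin{proof}
Let $(F,h)$ be linked to $(K,h'')$, and $(K,h'')$ to $(G,h')$. The
errors $\eta$ add, so the error for the outer pair is $0$. Suppose that
$z\equiv j$ modulo $\gcd(m,n)$ along a subsequence. At each of its
indices choose iterates $u,w,v$ of $h,h'',h'$ under $F,K,G$
respectively, such that the integers
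\[
 j_1=B_F(u)-B_K(w),\qquad j_2=B_K(w)-B_G(v)
\]
lie between $1$ and a fixed bound. Pass to a further subsequence on
which $j_1$ and $j_2$ are constant. The triples $(F,K,j_1)$ and
$(K,G,j_2)$ are realized. Proposition~\ref{prop:rigid}(ii) gives
$w\in Z_\alpha(v)$ and $u\in Z_\alpha(w)$. So $(u,v)$ is an exact pair
in $Z_\alpha(v)$, and $(F,G,j_1+j_2)$ is realized. Finally,
$j_1+j_2\equiv j$ modulo $\gcd(m,n)$.
\end{proof}

\begin{lemma}[Dichotomy]\label{lem:dichotomy}
Two orbits whose starts have the same anchor are apart or linked.
\end{lemma}
\begin{proof}
First suppose that $h\approx h'$, so that $z$ is a constant $j$. The
germs $Q_s$ of Section~\ref{sec:rigid}, formed for the pair $(h,h')$,
lie in the tame field $\gen{Z^\TT}$. If they all tend to $0$, the pair
is close, and the orbits are linked by Proposition~\ref{prop:rigid}(i).
Otherwise some $Q_s$, and hence $\Delta_s$, has constant sign and is
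bounded away from $0$. The orbits are then apart, by
Lemma~\ref{lem:levels}(i).

In general let $\nu(h)$ be the number of towers of $\TT$ whose members
are $\lesssim h$, and induct on $\nu(h)+\nu(h')$. By tameness and
symmetry we may assume $h\ll h'$. Then $h'\not\approx y_i$ for each
$i$: otherwise $y_i$ would be the common anchor, and $y_i\lesssim h$.
So $h'$ has the $\alpha$-level of $E^{[a]}t_0$, for some $a\in\Z$ and
some tower $(K,h'',g'')$ of $\TT$ with members $t_k$. The start $h''$
has the same anchor as $h'$. Also $h''\ll h'$ and $\nu(h'')<\nu(h')$.

The induction hypothesis applies to $(F,h)$ and $(K,h'')$; let $\eta_1$
be their error. The first paragraph applies to $(K,t_0)$ and $(G,h')$;
let $\eta_2$ be their error. We have $\eta=\eta_1+\eta_2$. By
Lemmas~\ref{lem:levels}(ii) and~\ref{lem:abel},
$|\eta_2|\le1/L^{[k]}h'$ for some $k$.

If the first pair is apart, then $\eta_2=o(\eta_1)$, because
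$\max(h,h'')\ll h'$. So the given orbits are apart. If the first pair
is linked, then $\eta=\eta_2$. The given orbits are then apart when the
second pair is apart, and linked, by Lemma~\ref{lem:transitive}, when
the second pair is linked.
\end{proof}

\begin{proof}[Proof of \eqref{eq:good} for the extended list]
Let $(F,h,g)$ be a new tower over $Z^\TT$, with members $t_k$. If $y_i$
is the anchor of $h$, then
\[
 Bt_0=By_i+\partial h+mg+o(1),
\]
and $\partial h+mg$ is a large member of $Z^\TT$. By
Lemma~\ref{lem:anchor}, $Bt_0-By_{i'}\to\pm\infty$ for every $i'$. So
the tower is separated from each $y_{i'}$.

Let $(G,h',g')$ be a tower of $\TT$, with members $t_l'$. By the same
lemma and tameness, there are two possibilities. Either
$Bt_0-Bt_0'\to\pm\infty$, and the towers are separated; or $h,h'$ have
the same anchor and $Bt_0-Bt_0'$ tends to an integer $j$. In the second
case apply Lemma~\ref{lem:dichotomy} to $(F,h)$ and $(G,h')$.

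If these orbits are apart, Lemma~\ref{lem:abel} gives, for some $k$,
\[
 Bt_0-Bt_0'-j=\eta+O(1/L^{[k]}t_0)\sim\eta,
\]
because $\max(h,h')\ll t_0$. The towers are separated by
Lemma~\ref{lem:levels}(iii). If the orbits are linked, then
$B_F(t_k)-B_G(t_l')=j+mk-nl$, and the triples with these offsets are
realized. Proposition~\ref{prop:rigid}(ii) gives
$t_k\in Z_\alpha(t_l')$ for all sufficiently negative $l$, and
symmetrically. So the towers are equivalent.
\end{proof}

\subsection{Limit orders}

Let $\lambda$ be a limit, assume Theorem~\ref{thm:structure} below
$\lambda$, and let $\bar y$ be $\lambda$-independent. Put
$D=D_\lambda$. The set $Z_\lambda(\bar y)$ is the directed union of the
sets
\[
 Z'=\bigcup_{\beta<\lambda}Z_\beta(\bar w),\qquad
 \bar w=(\bar y,D(h_1),\dots,D(h_r)),
\]
where the $h_i$ are distinct and each $h_i$ lies in the corresponding
set for the preceding entries. We show by induction on $r$ that
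$\bar w$ is $\beta$-independent for all $\beta<\lambda$, and that $Z'$
satisfies (a)--(c) at order $\lambda$.

Suppose $\bar w$ has this independence property. Then $Z'$ is tame.
Each large $f\in\gen{Z'}$ satisfies $f\approx_{\beta+1}w$ for some
entry $w$ and some $\beta<\lambda$. By \eqref{eq:coarser},
$A_\lambda f=A_\lambda w+o(1)$. This is (c). It also gives (b), by
induction along the tuple, since $D(h_i)=E_\lambda(h_i)$.

Now let $h\in Z'$ be different from all the $h_i$. By
Lemma~\ref{lem:anchor}, $h-A_\lambda y_i\to\pm\infty$, so $D(h)$ and
$y_i$ are comparable under $\ll_\lambda$. By tameness, $h\ge h_i+1$ or
$h_i\ge h+1$. Lemma~\ref{lem:scale}(iv) then makes $D(h)$ and $D(h_i)$
comparable under every $\ll_\beta$ with $\beta<\lambda$. So the
extended tuple has the required independence. This proves (e) as well,
and completes the proof of Theorem~\ref{thm:structure}.

\section{Comparability and well ordering}

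\begin{proposition}\label{prop:wo}
Each nonconstant member of $\Sc$ belongs to some $Z_\alpha(x)$, and is
either a polynomial or a map of some order. The class $\Sc$ is tame and
well ordered.
\end{proposition}
\begin{proof}
Suppose $F\in\Sc$ is not a polynomial, and let $\alpha$ be least with
$F\in Z_\alpha(x)$. Then $F$ has step at least $1$. This follows from
Lemma~\ref{lem:basic} if $\alpha=1$, and from Lemma~\ref{lem:partial}
otherwise. The first assertion now follows by induction on terms.
Iterates of polynomials are definable by (F3), and an iterate with
constant count is a composition. Tameness follows from
Theorem~\ref{thm:structure}(a), so $\Sc$ is linearly ordered.

Represent the members of $\Sc$ by terms with constants $1,x,D_\mu$, in
which no argument of a product or power has value $1$ and no iterated
map equals $x$. On such arguments all four operations are weakly
increasing, and the value is at least each argument. A homeomorphic
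embedding of one term in another therefore gives an inequality between
their values. By (O1), there is no infinite descending sequence.
\end{proof}

\section{The ordinal cost of a growth class}

\begin{lemma}\label{lem:normal}
Every member of $\Sc$ is obtained from $1$ and $x$ by the following
operations: sums; products of nonconstant germs; powers $u^w$ with
$u\ge2$ and $w$ nonconstant; iterates $F^{[g]}(h)$ with $F\in\Sc$,
$F\ge2x$ and $g,h$ nonconstant; and values $D_\mu(h)$ with $h$
nonconstant.
\end{lemma}
\begin{proof}
The set so generated is closed under substituting one of its
nonconstant members for $x$, the iterated maps being left unchanged.
This accounts for constant counts. Constant factors and exponents give
repeated sums and products. Iterating $x+c$ gives $h+cg$.
\end{proof}

For an infinite initial segment $Y$ of $\Sc$, let $Y^*$ consist of $Y$
and all products, powers and iterates with arguments in $Y$. By (O2)
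and (O3), the union of $Y^*$ with any finite subset of $\Sc$ has type
at most $|Y|^\omega$.

Define convex equivalence relations on the nonconstant members of
$\Sc$. Let $f\equiv_1g$ mean $\log f\asymp\log g$. For successor
$\alpha\ge2$, let $\equiv_\alpha$ be $\approx_\alpha$. For limit
$\alpha$, let it be the union of the earlier relations.

\begin{proposition}\label{prop:cost}
Let $C$ be an $\equiv_\alpha$-class and $X$ the initial segment below
it. If $\zeta>|X|$ is a value of $\varphi_\alpha$, then
$|X\cup C|\le\zeta$. Consequently, an initial segment whose
$\equiv_\alpha$-classes have type $\xi$ has type at most
$\varphi_\alpha(\xi)$.
\end{proposition}
\begin{proof}
The last assertion follows from the first by induction on $\xi$. We
prove the first by induction on $\alpha$, using the terms of
Lemma~\ref{lem:normal}.

\emph{The case $\alpha=1$.}
Consider a power, an iterate with $F\ge x^2$, or a value
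$D_\mu^{[1]}(h)$ with $h\ne x$. In each case the logarithm of every
argument is negligible compared with the logarithm of the value. The
remaining iterates have $F=ax+c$ with $a\ge2$, and are $\asymp a^gh$. A
sum is $\asymp$ its larger summand. At most one of the germs $x,D_\mu$
lies in $C$, by Lemma~\ref{lem:basic}. Hence every member of $X\cup C$
is $\asymp$ a finite product of members of $X^*$ and one further germ.
Apply (O3) to the logarithms. The Archimedean classes of $X\cup C$ then
have type at most some limit ordinal $\sigma<\zeta$.

Let $Y$ be the initial segment below a nonconstant Archimedean class of
$X\cup C$, and let $Y^+$ be its union with that class. For every
operation other than addition, the arguments are negligible compared
with the value, except for the argument $D_\mu$ of $D_\mu(x)$. So each
member of $Y^+$ is a finite sum of members of $Y^*\cap Y^+$ and at most
one further germ, with repetitions. By (O3), $|Y^+|\le|Y|^\rho$ with
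$\rho=\omega^2\sigma$. Induction along the Archimedean classes gives
$|X\cup C|\le\omega^{\rho^\sigma}<\zeta$.

\emph{Limit $\alpha$.}
The set $C$ is the increasing union of the $\equiv_\beta$-classes of
its least element, for $\beta<\alpha$. Each of them has $X$ as the
segment below it, and $\zeta$ is a value of every $\varphi_\beta$.

\emph{The step from $\alpha$ to $\alpha+1$.}
Let $C$ be an $\equiv_{\alpha+1}$-class, and let $\zeta>|X|$ be a value
of $\varphi_{\alpha+1}$. Call a germ a \emph{root} if it is $x$, an
iterate with nonconstant count of a map of order at least $\alpha$, or
a value $D_\mu(h)$ with $\mu>\alpha$. By \eqref{eq:height} and
sparseness, the arguments of a root are $\ll_{\alpha+1}$ the root,
apart from the roots $x$ and $D_\mu$ themselves. At most one of the
latter lies in $C$. So the roots in $X\cup C$ have type less than
$\zeta$.

Every nonconstant $f\in\Sc$ has a representation
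\[
 \begin{array}{ll}
 \log f\asymp b\log r & \text{if }\alpha=1,\\[2pt]
 A_\alpha f=A_\alpha r+b+O(1) & \text{if $\alpha\ge2$ is a successor},\\[2pt]
 f\equiv_\alpha r\ \text{ or }\ f\equiv_\alpha D_\alpha(b)
   & \text{if $\alpha$ is a limit}.
 \end{array}
\]
Here $b\in\Sc\cup\{0\}$ satisfies $b=O(A_\alpha f)$, and $r\le f$ is a
root or, when $\alpha=1$, possibly the constant $2$. This follows by
induction on terms. For $\alpha=1$, a power multiplies $b$ by the
exponent, an iterate of a polynomial of degree $d\ge2$ multiplies it by
$d^g$, and affine iterates were treated above. For $\alpha=\beta+1$, an
iterate of a map of order $\beta$ adds $mg$ to $b$, by
\eqref{eq:height}. Every other operation produces a root, a value of
$D_\alpha$, or a germ $\equiv_\alpha$ the largest of its arguments, not
counting the map that is applied.

Put $y=\min C$ and $I_k=\{f\in\Sc:f=O(E_\alpha^{[k]}y)\}$ for $k\ge-1$.
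Then $I_{-1}\subseteq X$, and the union of the $I_k$ is $X\cup C$.
Suppose $|I_k|<\zeta$. For $f\in I_{k+1}$ the parameter $b$ lies in
$I_k\cup\{0\}$, and the class of $f$ is weakly increasing in $r$ and
$b$. By (O2), the $\equiv_\alpha$-classes meeting $I_{k+1}$ have some
type $\xi<\zeta$. The induction hypothesis gives
$|I_{k+1}|\le\varphi_\alpha(\xi)<\zeta$. Hence $|X\cup C|\le\zeta$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $I\ni x$ be an initial segment of $\Sc$ which is a union of
$\equiv_{\alpha+1}$-classes and the constants. Then $|I|$ is a value of
$\varphi_\alpha$.
\end{lemma}
\begin{proof}
For $\alpha=1$, let $(f_\xi)$ enumerate $I$. Skolem's map
\[
 \omega^{\xi_1}+\dots+\omega^{\xi_k}\longmapsto
 x^{f_{\xi_1}}+\dots+x^{f_{\xi_k}}\qquad(\xi_1\ge\dots\ge\xi_k)
\]
shows that $\omega^{|I|}\le|I|$. The limit case is immediate from the
induction hypothesis.

Let $\alpha=\beta+1$. By induction and \eqref{eq:height}, $W_\beta$ is
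a map of order $\beta$ and step $1$. For $f\in I$ the germ
$W_\beta^{[xf]}(x)$ therefore belongs to $I$, and distinct $f$ give
distinct $\equiv_{\beta+1}$-classes. Thus $I$ has at least $|I|$
initial segments to which the induction hypothesis applies. Since $|I|$
is a limit ordinal, $\varphi_\beta(|I|)\le|I|$.
\end{proof}

\section{Cofinality and the full order}

\begin{theorem}\label{thm:levels}
For every order $\alpha$, let $I_\alpha$ consist of the members of
$\Sc$ which are bounded by a finite iterate of $W_\alpha$. Then
\[
 \varphi_\alpha(0)\le|I_\alpha|\le\varphi_{\alpha+1}(0).
\]
\end{theorem}
\begin{proof}
By \eqref{eq:height}, $I_\alpha$ consists of the constants and the
$\equiv_{\alpha+1}$-class of $x$. Apply Lemma~\ref{lem:lower} and
Proposition~\ref{prop:cost}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Tameness and well ordering are Proposition~\ref{prop:wo}. By that
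proposition and Theorem~\ref{thm:structure}(b), the initial segments
$I_\alpha$ exhaust $\Sc$. Hence
$|\Sc|=\sup_{\alpha<\tau}\varphi_\alpha(0)=\varphi_\tau(0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (i), put $F_0=x+1$, $F_{\alpha+1}=F_\alpha^{[x+1]}(x)$ and
$F_\lambda(x)=F_{\lambda[x]}(x)$, with the standard fundamental
sequences \cite{LW,KS}. Take $\tau=\varepsilon_0$ and
$D_\lambda=F_\lambda$. Then $\Sc_\tau$ is the closure in question. By
induction on terms, each member of $\Sc_\lambda$ is dominated by some
$F_\beta$ with $\beta<\lambda$. The usual monotonicity properties
\cite[\S2]{KS} say that the $F_\alpha$ are increasing, that
$F_{\lambda[k+1]}\ge F_{\lambda[k]+1}$ on positive arguments, and that
$F_{\lambda[k]}\ge F_\beta$ on arguments at least $k$ once $k$ is
large. So for large $k$,
\[
 F_\lambda(k+1)\ge F_{\lambda[k]+1}(k+1)
 \ge F_{\lambda[k]}\bigl(F_{\lambda[k]}(k)\bigr)
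 \ge F_\beta(F_\lambda(k)).
\]
The sequence is therefore sparse.

For (ii), enumerate all functions $\N\to\N$ as $g_\lambda$, for limit
$\lambda<\omega_1$. At stage $\lambda$ the class $\Sc_\lambda$ is
countable, so it is dominated by a single function $f_\lambda>x$. Put
$D_\lambda(0)=1$ and
$D_\lambda(k+1)=f_\lambda(D_\lambda(k))+g_\lambda(k+1)$, choosing
$f_\lambda(k)>k$ for all $k$. The sequence is sparse,
$D_\lambda\ge g_\lambda$, and $\varphi_{\omega_1}(0)=\omega_1$.
\end{proof}

\section{The failure for primitive recursion}\label{sec:limits}

In a general primitive recursion, the step function may use the counter
and a parameter as well as the previous value. One such recursion, with
a Skolem term as its step function, already destroys comparability.

\begin{proposition}
Define $R(a,1)=1$ and $R(a,k+1)=4^kR(a,k)+a^k$. Then
\[
 \bigl(R(x,x)R(4x,x)\bigr)^2\qquad\text{and}\qquad2R(2x,x)^4
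\]
are not eventually comparable.
\end{proposition}
\begin{proof}
Induction gives $R(a,k)=2^{k(k-1)}\sum_{i<k}a^i2^{-i(i+1)}$. Put
$\Theta(t)=\sum_{i\in\Z}2^{-(i-t+1/2)^2}$, a function of period $1$.
For $a=4^t$ with $x\le a\le4x$, completing the square gives
\[
 R(a,x)\sim2^{x(x-1)+(t-1/2)^2}\,\Theta(t).
\]
With $x=4^t$, the quotient of the two functions is therefore asymptotic
to $\bigl(\Theta(t)/\Theta(t+\tfrac12)\bigr)^4$. By Jacobi's triple
product formula,
$\Theta(\tfrac12)-\Theta(0)=\sum_{l\in\Z}(-1)^l2^{-l^2/4}\ne0$. So the
quotient has reciprocal limits different from $1$ along $x=4^k$ and
along $x=2\cdot4^k$.
\end{proof}

Two intermediate schemes remain open: iteration from constant starting
points, and iteration of maps with a parameter but without access to
the counter. It also remains open whether the lower bound in
Theorem~\ref{thm:levels} is always exact, as the equality
$|\Sk|=\varepsilon_0$ suggests.

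\end{document}
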